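\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\sA{\mathscr{A}}
\def\sD{\mathscr{D}}
\def\sJ{\mathscr{J}}

\begin{document}

\title[Skip-free Markov processes]{Skip-free Markov processes are classified by scale, speed and a jump measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov process on a subset of the line is skip-free if it never jumps downwards over a state. Diffusions, birth-death processes, Feller's Brownian motions and spectrally positive L\'evy processes all have this property. We classify the regular skip-free Hunt processes on compact sets, without any assumption on their generators. In natural scale, such a process is determined by a speed measure $m$ and a measure $J$ that records its upward jumps. The measures $J$ that occur are exactly those satisfying
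\[
\int_{\{x\le w<y\}}(y-w)\,J(\dd x,\dd y)\le 1,\qquad 0\le w<1,
\]
and the slack in this inequality is the diffusive part of the motion. We determine the possible speed measures and the generator, show that all processes with the same $J$ are time changes of one process, and prove that convergence of the parameters implies convergence of the processes. The case $J=0$ is the classical theory of diffusions and strings. Feller's Brownian motions and birth-death processes arise when all jumps recorded by $J$ start from $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of one-dimensional diffusions is complete in a strong sense. A regular diffusion has a scale function and a speed measure, these can be prescribed freely, and they determine the process as a time change of Brownian motion; see \cite{IM74}. No smoothness is assumed. Speed measures with gaps in their support give the strings of \cite{KK74}, among them the symmetric birth-death processes.

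Jumps first enter this theory at the boundary. Feller \cite{F52} and It\^o and McKean \cite{IM63} found all continuations of Brownian motion on $(0,\infty)$ after it reaches $0$. The conservative Feller continuations are given by the condition
\begin{equation}\label{eq:feller}
p_2F'(0)+\int_{(0,\infty)}\big(F(v)-F(0)\big)\,p_4(\dd v)=\frac{p_3}{2}F''(0),
\end{equation}
in which $p_2,p_3,p_4$ describe reflection, sojourn and jumps. Birth-death processes obey a similar condition at infinity \cite{F59}. Li \cite{L25} explained the similarity by proving that, when infinity is a regular boundary, these chains are time-changed Feller's Brownian motions. In the coordinates of \cite{L25} the two models share one property of paths: they may jump upwards, but they descend through every state.

This suggests asking for \emph{all} strong Markov processes with that property, with jumps allowed from every point. Much is known about such processes once they are given. Exit probabilities and Green functions are expressed by scale functions for spectrally one-sided L\'evy processes \cite{B96}, for skip-free chains \cite{C04,CP19}, and, by the work of Noba \cite{N20}, for general standard processes with one-sided jumps. There are also general representation theorems, by Courr\`ege \cite{Co66} when the generator acts on smooth functions and by \c{C}inlar and Jacod \cite{CJ81} for semimartingales. These results do not say which data come from a process, or whether the data determine it. To our knowledge, no analogue of the classification by scale and speed has been available.

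The purpose of this paper is to give one. Let $X$ be a regular skip-free process on a compact set. After a change of scale, its state space $E$ lies in $[0,1]$, and $x$ is the probability of reaching $1$ before $0$ from $x$. Consider a round trip from $0$ to $1$ and back. Let $m$ be its expected occupation measure, and let $J$ count the expected number of its upward jumps over other states. Our main result, Theorem~\ref{THMmain}, says that
\[
X\longmapsto (J,m)
\]
is a bijection onto a set of pairs that we describe. The only restriction on the size of $J$ is
\begin{equation}\label{eq:a}
a(w):=1-\int_{\{x\le w<y\}}(y-w)\,J(\dd x,\dd y)\ \ge 0,\qquad 0\le w<1.
\end{equation}
The functions $F$ in the domain of the generator $\sA$ satisfy
\begin{equation}\label{eq:level}
a(w)F'(w)+\int_{\{x\le w<y\}}\big(F(y)-F(w)\big)J(\dd x,\dd y)=\int_{[0,w]}\sA F\,\dd m .
\end{equation}
For $J=0$ this is Feller's formula $\sA=\frac{\dd}{\dd m}\frac{\dd}{\dd x}$. In general it is a condition of the form \eqref{eq:feller} at \emph{every} level $w$, with reflection coefficient $a(w)$ and jump measure $J([0,w]\times\cdot)$. In particular, the diffusive part is not a separate parameter: it is forced by the jumps and the scale.

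Two further theorems extend the other main parts of the classical theory. Theorem~\ref{THMtime} represents $X$ as a time change of a process on $[0,1]$ that depends only on $J$. Theorem~\ref{THMconv} is an invariance principle in terms of $(J,m)$. It is a counterpart of Stone's theorem \cite{S63} for $J=0$; for the approximation of Feller's Brownian motions by random walks, see \cite{LW26}. The bijection concerns conservative processes on compact sets. For processes on arbitrary intervals, possibly with killing, we obtain the corresponding local description (Corollary~\ref{CORloc}).

The proof does not differentiate the semigroup. We record the position of the process when it first passes above $y$, starting from $z<y$, and list four properties of these overshoot laws (\S\ref{SEC3}). Letting $y\downarrow z$, as in the derivation of \eqref{eq:feller} in \cite{IM63}, gives an integral equation which may be of the first kind and have several solutions. A maximum principle shows that the process selects the smallest one (\S\ref{SEC4}). The four properties also survive weak limits, so existence can be deduced from finite chains.

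Throughout, $\bP_x$ and $\bE_x$ refer to the process started at $x$, and $m(\varphi)=\int\varphi\,\dd m$. A point $x$ is a \emph{left} (\emph{right}) \emph{limit point} of $E$ if it is a limit of smaller (larger) points of $E$. For Hunt processes and additive functionals we follow \cite{BG68}. Processes with the same transition function are identified.

\section{Skip-free processes and their parameters}

\subsection{Natural scale}

Let $E\subset\mathbb R$ be compact, with endpoints $l<r$, and let $X$ be a conservative Hunt process on $E$. Put
\[
T_y=\inf\{t\ge0:X_t=y\},\qquad \tau_y=\inf\{t\ge0:X_t\ge y\}.
\]

\begin{definition}
The process $X$ is \emph{skip-free} if almost surely there are no $t>0$ and $z\in E$ with $X_t<z<X_{t-}$. It is \emph{regular} if, in addition,
\begin{itemize}
\item[(R1)] $\bP_x(T_y<\infty)>0$ for all $x,y\in E$;
\item[(R2)] $\bP_x(T_r<T_z)>0$ for all $z<x$ in $E$;
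\item[(R3)] $\bP_x(T_r<T_l)\to1$ as $x\to r$ in $E$.
\end{itemize}
\end{definition}

Condition (R2) excludes one-way passages, and (R3) is automatic if $r$ is isolated. For a diffusion, both follow from (R1).

We shall use the following consequence of quasi-left-continuity:
\begin{equation}\label{eq:Q}
\text{almost surely, $X_{t-}$ does not enter a given closed set before $X_t$ does.}
\end{equation}
Thus a skip-free process started above $z\in E$ visits $z$ before any lower state. In particular $\bP_x(T_l\le t)\ge\bP_r(T_l\le t)$. Together with (R1) and the Markov property, this shows that $\bE_xT_l$ and $\bE_xT_r$ are bounded in $x$.

\begin{lemma}\label{LMscale}
Let $X$ be a regular skip-free process.
\begin{itemize}
\item[(1)] If $x$ is a left limit point of $E$, then $T_z\downarrow0$ as $z\uparrow x$ in $E$, $\bP_x$-a.s.
\item[(2)] The function $s(x)=\bP_x(T_r<T_l)$ is continuous and strictly increasing.
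\end{itemize}
\end{lemma}

\begin{proof}
(1) The times $T_z$ decrease to $S=\inf\{t:X_t<x\}<\infty$, and $X_S=x$ by right continuity. The process goes below $x$ immediately after $S$. The strong Markov property gives $\bP_x(S=0)=1$.

(2) For $z<x$ we have $1-s(x)=\bP_x(T_z<T_r)(1-s(z))$. Moreover $s(z)<1$, since otherwise the process started at $r$ would never reach $l$. Hence (R2) gives strict monotonicity. Left continuity follows from (1) at $x<r$, and from (R3) at $r$. Finally, $\bP_x(T_r<T_z)$ is the $\bP_r$-probability of a visit to $r$ during $[T_x,T_z]$. As $x\downarrow z$ we have $T_x\uparrow T_z$ by \eqref{eq:Q}, and $X_{T_x}\to z$. Since $X$ has left limits, this probability tends to $0$.
\end{proof}

Replacing $X$ by $s(X)$, we may therefore assume that $X$ is \emph{in natural scale}: $l=0$, $r=1$ and $\bP_x(T_1<T_0)=x$.

\subsection{Admissible pairs}

Let $\Delta=\{(x,y):0\le x<y\le1\}$. A pair $x<y$ in $E$ is \emph{long} if a point of $E$ lies strictly between $x$ and $y$. For $z<y$ in $E$, a \emph{$z$--$y$ round trip} starts at $z$ and ends at the time $C(z,y)$ of the first visit to $z$ after $\tau_y$. Write $C=C(0,1)$.

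\begin{definition}
The \emph{parameters} of a regular skip-free process in natural scale are the measures
\begin{align*}
m(B)&=\bE_0\int_0^C1_B(X_t)\,\dd t,\\
J(\Gamma)&=\bE_0\,\#\{0<t\le C:(X_{t-},X_t)\text{ is a long pair in }\Gamma\}
\end{align*}
on $[0,1]$ and $\Delta$, respectively.
\end{definition}

Let $\sJ$ be the set of measures on $\Delta$ satisfying \eqref{eq:a}. It is convex. It is also compact for the vague topology, since $J([0,w]\times[v,1])\le1/(v-w)$ and \eqref{eq:a} is preserved in limits by Fatou's lemma. For $J\in\sJ$, let $J_w$ be the measure $J([0,w]\times\cdot)$ on $(w,1]$. If $f$ is bounded and has a finite right derivative $f'(w)$, put
\[
\sD_Jf(w)=a(w)f'(w)+\int\big(f(v)-f(w)\big)J_w(\dd v).
\]
By the definition of $a$, this is an \emph{average} of $f'(w)$ and the slopes $\frac{f(v)-f(w)}{v-w}$.

\begin{theorem}\label{THMkernel}
Let $J\in\sJ$ and $0<b\le1$. Among the bounded functions $f\ge0$ on $[0,1]$ that are locally Lipschitz on $[0,b)$ and satisfy
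\begin{equation}\label{eq:V}
\sD_Jf=-1\ \text{ a.e. on }(0,b),\qquad f=0\ \text{ on }[b,1],
\end{equation}
there is a smallest one. It is nonincreasing.
\end{theorem}

We denote this function by $W_J(\cdot,b)$ and set $W_J(\cdot,0)=0$. For example, $W_0(x,b)=(b-x)^+$. We call $w\in[0,1)$ a \emph{Doob level} if $a(w)=0$ and $J_w$ is finite. At such a level, \eqref{eq:level} has neither reflection nor infinitely many jumps, as for the Doob processes of birth-death theory.

\begin{definition}
Let $m$ be a finite measure on $[0,1]$ whose support $E$ contains $0$ and $1$. Let $J\in\sJ$ be carried by the long pairs of $E$. The pair $(J,m)$ is \emph{admissible} if
\begin{itemize}
\item[(M1)] $m(\{b\})=0$ for every $b\in(0,1]$ with $W_J(b-,b)>0$;
\item[(M2)] $m(\{x\})>0$ for every Doob level $x\in E$ that is not a left limit point of $E$.
\end{itemize}
\end{definition}

Both conditions concern atoms only. If $\ell$ is Lebesgue measure on $[0,1]$ plus $\delta_0$, then $(J,\ell)$ is admissible for every $J\in\sJ$.

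\subsection{Main results}

For a pair $(J,m)$ and bounded measurable $\varphi$, write
\[
K\varphi(x)=\int W_J(x,b)\varphi(b)\,m(\dd b),\qquad 0\le x\le1.
\]

\begin{theorem}\label{THMmain}
The map $X\mapsto(J,m)$ is a bijection from the regular skip-free processes in natural scale onto the admissible pairs. Each such process is a Feller process on $E=\operatorname{supp}m$. Its generator is
\begin{equation}\label{eq:gen}
\sA(c+K\varphi)=\varphi,\qquad c\in\mathbb R,\quad \varphi\in C(E),\quad m(\varphi)=0,
\end{equation}
and these functions exhaust the domain. The function $F=c+K\varphi$ satisfies \eqref{eq:level} at every $w\in[0,1)$ at which it has a finite right derivative.
\end{theorem}

\begin{theorem}\label{THMtime}
Let $X$ have parameters $(J,m)$, and let $Y$ have parameters $(J,\ell)$. There is a positive continuous additive functional $A$ of $Y$, with right-continuous inverse $\gamma$, such that $(Y_{\gamma_t})_{t\ge0}$ has the law of $X$ for every starting point in $E$.
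\end{theorem}

\begin{theorem}\label{THMconv}
Let $X^n$ and $X$ have parameters $(J_n,m_n)$ and $(J,m)$. Suppose that $m$ has support $[0,1]$ and has no atom at a Doob level of $J$. If $J_n\to J$ vaguely on $\Delta$, $m_n\to m$ weakly, and $x_n\in\operatorname{supp}m_n$ tends to $x$, then $X^n$ started at $x_n$ converges weakly in the Skorokhod space to $X$ started at $x$.
\end{theorem}

\section{Scale systems}\label{SEC3}

\subsection{Definition and first properties}

Let $E\subset[0,1]$ be compact with $0,1\in E$, and let $J$ be a measure on $\Delta$ carried by $E\times E$.

\begin{definition}
A \emph{scale system} for $J$ on $E$ consists of numbers $W(z,y)>0$ and measures $\nu_{z,y}$ on $E\cap[y,1]$, indexed by $z<y$ in $E$, with the following properties. Here $W(z,y)=0$ for $z\ge y$.
\begin{itemize}
\item[(S1)] $W(z,1)=1-z$, and $W(z,\cdot)$ is left continuous on $E$.
\item[(S2)] $\int\big(W(z,b)-W(v,b)\big)\,\nu_{z,y}(\dd v)=1$ for all $b\in E\cap[y,1]$.
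\item[(S3)] $\nu_{z,y}\ge J_z$ on $[y,1]$, and $\nu_{z,y}\le J([0,y)\times\cdot)$ on $(y,1]$.
\item[(S4)] $\nu_{z,y}\le\nu_{x,y}$ for $z<x<y$.
\end{itemize}
\end{definition}

\begin{lemma}\label{LMbasic}
For a scale system, $J\in\sJ$. Moreover, for $z<x<y\le b$ in $E$ (with $x$ omitted where it does not appear):
\begin{itemize}
\item[(1)] $\nu_{z,y}$ has mass $1/W(z,y)$, $\int(v-z)\nu_{z,y}(\dd v)=1$, and $y-z\le W(z,y)\le1$;
\item[(2)] $0\le W(z,y)-W(x,y)\le(x-z)/(y-z)$;
\item[(3)] $0\le W(z,b)-W(z,y)\le W(y,b)$;
\item[(4)] $W(x,y)/W(z,y)\le W(x,b)/W(z,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $b=y$ and $b=1$ in (S2) gives (1). With (S3), this gives $a\ge0$ on $E$, and $a$ is nondecreasing across each gap of $E$. So $J\in\sJ$.

By (S4), $W(x,y)\le W(z,y)$. Also
\begin{align*}
1&=\int(v-x)\,\nu_{z,y}(\dd v)+\int(v-x)(\nu_{x,y}-\nu_{z,y})(\dd v)\\
&\ge1-\frac{x-z}{W(z,y)}+(y-x)\Big(\frac1{W(x,y)}-\frac1{W(z,y)}\Big).
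\end{align*}
Hence $W(x,y)\ge W(z,y)(y-x)/(y-z)$, which proves (2). Finally, (S2) reads
\[
\frac{W(z,b)}{W(z,y)}=1+\int W(v,b)\,\nu_{z,y}(\dd v).
\]
This gives (3), and by (S4) it gives (4).
\end{proof}

\begin{lemma}\label{LMlevel}
Consider a scale system, and let $z$ be a right limit point of $E$.
\begin{itemize}
\item[(1)] If $f$ is bounded and measurable and has a finite right derivative at $z$, then $\int(f(v)-f(z))\nu_{z,y}(\dd v)\to\sD_Jf(z)$ as $y\downarrow z$ in $E$.
\item[(2)] $W(z,z+)>0$ if and only if $z$ is a Doob level.
\end{itemize}
\end{lemma}

\begin{proof}
The measures $\Lambda_y(\dd v)=(v-z)\nu_{z,y}(\dd v)$ are probabilities. By (S3), they converge in total variation on each $(z+\delta,1]$ to $(v-z)J_z(\dd v)$. The remaining mass $a(z)$ therefore concentrates at $z$. Integrating the bounded function $(f(v)-f(z))/(v-z)$ proves (1).

If $a(z)>0$ or $J_z$ is infinite, the same convergence shows that the mass $1/W(z,y)$ tends to infinity. Suppose instead that $z$ is a Doob level, and write $\nu_{z,y}=J_z|_{[y,1]}+e$ with $e\ge0$. Then
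\[
\int(v-z)\,e(\dd v)=\int_{(z,y)}(v-z)J_z(\dd v).
\]
Since $e$ lives on $[y,1]$, its mass is at most $J_z((z,y))$. Thus $1/W(z,y)\le J_z((z,1])<\infty$.
\end{proof}

\subsection{The scale system of a process}

Formulas \eqref{eq:exit} and \eqref{eq:green} below are versions of known identities for generalized scale functions; compare \cite{N20,CP19}. We include a proof, which also gives (S1)--(S4).

\begin{proposition}\label{PROsystem}
Let $X$ be a regular skip-free process in natural scale, with parameters $(J,m)$. Then
\[
W(z,y)=\frac{\bE_zC(z,y)}{\bE_0C},\qquad \nu_{z,y}=\frac{\bP_z(X_{\tau_y}\in\cdot)}{W(z,y)}
\]
is a scale system for $J$ on $E$. For $z<x<y$ in $E$,
\begin{equation}\label{eq:exit}
\bP_x(T_z<\tau_y)=W(x,y)/W(z,y).
\end{equation}
For $x\in E$ and bounded measurable $\varphi$,
\begin{equation}\label{eq:green}
\bE_x\int_0^{T_0}\varphi(X_t)\,\dd t=\int\big(W(0,b)-W(x,b)\big)\varphi(b)\,m(\dd b).
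\end{equation}
\end{proposition}

\begin{proof}
After its first visit to $z$, a path splits into independent, identically distributed $z$--$y$ round trips of finite mean duration. By the law of large numbers, their number per unit time tends to $1/(W(z,y)\bE_0C)$. Computing long-run averages with these round trips and with $0$--$1$ round trips, we find:
\begin{equation}\label{eq:cycle}
\begin{gathered}
\text{a $z$--$y$ round trip has mean occupation measure $W(z,y)\,m$,}\\
\text{and its mean number of long jumps in $\Gamma$ is $W(z,y)\,J(\Gamma)$.}
\end{gathered}
\end{equation}

The descents from $[y,1]$ to $z$ correspond one-to-one to the $x$--$y$ round trips that visit $z$. Comparing rates gives \eqref{eq:exit}, and in particular $W(x,1)=1-x$. Similarly, for $b\ge y$, the descents from $[b,1]$ to $z$ correspond to the $z$--$y$ round trips that reach $[b,1]$. Hence
\[
\frac{W(z,y)}{W(z,b)}=\bP_z\big(\tau_b<C(z,y)\big)=\bE_z\Big[1-\frac{W(X_{\tau_y},b)}{W(z,b)}\Big],
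\]
which is (S2). For $b=1$ it says that $W(z,y)=\bE_zX_{\tau_y}-z$. Quasi-left-continuity now gives the left continuity in (S1).

By \eqref{eq:Q}, a jump from $[0,z]$ into $[y,1]$ can occur in a $z$--$y$ round trip only at time $\tau_y$. Again by \eqref{eq:Q}, if $X_{\tau_y}>y$ then $X_{\tau_y-}<y$, so this jump is long. These facts and \eqref{eq:cycle} give (S3). Property (S4) follows from \eqref{eq:exit} and
\[
\bP_x(X_{\tau_y}\in B)\ge\bP_x(T_z<\tau_y)\,\bP_z(X_{\tau_y}\in B).
\]

To prove \eqref{eq:green}, take $0<y\le y'$ in $E$ and a Borel set $B\subset[y,y']$. Put $U(x)=\bE_x\int_0^{T_0}1_B(X_t)\dd t$. As $X$ is skip-free, $U$ is nondecreasing and equals a constant $M$ on $E\cap[y',1]$. The strong Markov property gives
\[
\bP_x(\tau_{y'}<T_0)\,M\le U(x)\le\bP_x(\tau_y<T_0)\,M .
\]
Applying \eqref{eq:cycle} to $0$--$y$ and $0$--$y'$ round trips gives
\[
W(0,y)\,m(B)\le M\le W(0,y')\,m(B).
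\]
Here $\bP_x(\tau_y<T_0)=1-W(x,y)/W(0,y)$. Taking $y=y'$ proves \eqref{eq:green} on the atoms of $m$ in $(0,1]$. Off the atoms, it follows by refining partitions, because the monotone functions $W(0,\cdot)$ and $W(x,\cdot)$ have only countably many discontinuities. The point $0$ contributes to neither side.
\end{proof}

\section{The jump measure determines the scale kernel}\label{SEC4}

\subsection{Minimality}

\begin{lemma}\label{LMmax}
Let $J\in\sJ$, and let $g$ be bounded and measurable on $[0,1]$ and locally Lipschitz on $[0,b)$. Suppose that $g\le0$ on $[b,1]$, $\limsup_{w\uparrow b}g(w)\le0$, and $\sD_Jg=0$ a.e. on $(0,b)$. Then $g\le0$.
\end{lemma}

\begin{proof}
Suppose $g(w_0)>0$. For $0<\lambda<g(w_0)$, let $w_\lambda\in(w_0,b)$ be the largest point at which $g=\lambda$. Then $g<\lambda$ on $(w_\lambda,1]$. A locally Lipschitz function maps null sets, and the set where its derivative vanishes, to null sets. So for almost every $\lambda$ we have both $g'(w_\lambda)<0$ and $\sD_Jg(w_\lambda)=0$. This is impossible, since $\sD_Jg(w_\lambda)$ is then an average of strictly negative numbers.
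\end{proof}

\begin{proposition}\label{PROmin}
Let $(W,\nu)$ be a scale system for $J$ on $E$, and let $b\in E\setminus\{0\}$. Extend $W(\cdot,b)$ linearly across the gaps of $E$. Then $W(\cdot,b)$ is the smallest solution described in Theorem~\ref{THMkernel}.
\end{proposition}

\begin{proof}
\emph{Step 1: $f=W(\cdot,b)$ solves \eqref{eq:V}.} By Lemma~\ref{LMbasic}(2), $f$ is nonincreasing and locally Lipschitz on $[0,b)$. Almost every $z\in E\cap(0,b)$ is a right limit point of $E$ at which $f$ is differentiable. There $\sD_Jf(z)=-1$ by (S2) and Lemma~\ref{LMlevel}(1).

Now let $(z,y)$ be a gap with $y\le b$, and let $\sigma$ be the slope of $f$ on it. By (S3) and Lemma~\ref{LMbasic}(1),
\[
\nu_{z,y}=J_z+\frac{a(z)}{y-z}\,\delta_y .
\]
So (S2) says that $\sD_Jf(z)=-1$. For $w\in(z,y)$, let $\kappa=J_z([y,1])$. In passing from $z$ to $w$, the term $af'$ increases by $\kappa(w-z)\sigma$, and the integral in $\sD_Jf$ decreases by the same amount. Thus $\sD_Jf(w)=-1$.

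\emph{Step 2: minimality.} Let $\tilde f\ge0$ be another solution. If $b$ is not a left limit point of $E$, then $f(b-)=0$, and Lemma~\ref{LMmax} applies to $f-\tilde f$.

Otherwise take $y\in E\cap(0,b)$. We claim that
\begin{equation}\label{eq:diag}
W(y-,y)\le\tilde f(y).
\end{equation}
We may assume that $y$ is a left limit point of $E$. Put
\[
a^-=1-\int_{\{x<y<v\}}(v-y)\,J(\dd x,\dd v)\ge0 .
\]
By (S3) and Lemma~\ref{LMbasic}(1),
\[
1=\int(v-z)\,\nu_{z,y}(\dd v)\le\frac{y-z}{W(z,y)}+1-a^- .
\]
If $a^->0$, it follows that $W(y-,y)=0$, and \eqref{eq:diag} holds.

Suppose $a^-=0$, and let $L$ be a Lipschitz constant of $\tilde f$ on $[0,y]$. For almost every $w<y$, the equation for $\tilde f$ gives
\[
1\le L\Big(1-\int_{[y,1]}(v-w)J_w(\dd v)\Big)+\tilde f(w)\,J_w([y,1]).
\]
The first term tends to $0$ as $w\uparrow y$, because $a^-=0$. On the other hand, Step~1 and the monotonicity of $W(\cdot,y)$ give $W(w,y)J_w([y,1])\le1$ for almost every $w<y$. Hence $W(w,y)\le(1+o(1))\tilde f(w)$ along these $w$, which proves \eqref{eq:diag}.

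Lemma~\ref{LMmax}, applied on $[0,y)$, now gives $W(\cdot,y)\le\tilde f$. Let $y\uparrow b$ and use (S1).
\end{proof}

\subsection{Stability and existence}

\begin{proposition}\label{PROstab}
Let $(W_n,\nu^n)$ be scale systems for $J_n$ on $E_n$. Suppose that $E_n\to[0,1]$ in the Hausdorff metric and $J_n\to J$ vaguely. Then $J$ has a scale system $(W,\nu)$ on $[0,1]$. Moreover, $W_n(z_n,b_n)\to W(z,b)$ whenever $z_n,b_n\in E_n$, $z_n\to z<b$, $b_n\to b$, and $W(z,\cdot)$ is continuous at $b$.
\end{proposition}

\begin{proof}
Let $\lceil x\rceil$ be the smallest point of $E_n\cap[x,1]$. By Lemma~\ref{LMbasic}(2),(3) and Helly's theorem, we may pass to a subsequence along which
\[
W_n(z_n,b_n)\to W(z,b)\qquad\text{whenever }z_n\to z<b,\quad b_n\to b\in G .
\]
Here $G\subset(0,1)$ has countable complement, and $W(z,b)$ is locally Lipschitz in $z<b$ and nondecreasing and left continuous in $b$. Lemma~\ref{LMbasic} also gives $W(z,b)\ge b-z$ and $0\le1-z-W(z,b)\le1-b$ for $b\in G$, $z<b$. So (S1) holds.

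Fix $y$. For $z<y$, define $\nu_{z,y}$ as the iterated weak limit of
\[
\nu^n_{\lceil z+\varepsilon\rceil,\lceil y'\rceil},
\]
letting first $n\to\infty$, then $\varepsilon\downarrow0$, and then $y'\uparrow y$ in $G$. Each limit is taken along an ultrafilter that does not depend on $z$. The limits exist because the masses are bounded. The measure $\nu_{z,y}$ lives on $[y,1]$, has mass $1/W(z,y)$, and inherits (S4).

By vague convergence, the limit in $n$ is at least $J([0,z+\varepsilon)\times\cdot)$ on $(y',1]$, and at most $J([0,y']\times\cdot)$ there. In particular, it is at least $J_z$ on $[y,1]$ and at most $J([0,y)\times\cdot)$ on $(y,1]$. These two bounds pass through the remaining limits. This proves (S3).

Next, let $b\in G$ satisfy $b>y$ and $J([0,y)\times\{b\})=0$. None of the limiting measures charges $b$, which is the only possible discontinuity of $W(\cdot,b)$. Therefore (S2) passes through all three limits. Such $b$ are dense in $(y,1)$, and left continuity extends (S2) to all $b>y$. The case $b=y$ is the value of the mass.

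Thus $(W,\nu)$ is a scale system. By Proposition~\ref{PROmin}, $W$ does not depend on the subsequence. The last assertion follows from this and from monotonicity in $b$.
\end{proof}

\begin{proposition}\label{PROexist}
Every $J\in\sJ$ has a scale system on $[0,1]$.
\end{proposition}

\begin{proof}
Let $E_n=\{0,1/n,\dots,1\}$. Restrict $J$ to $\{y-x>3/n\}$, round $x$ up and $y$ down to $E_n$, and call the resulting finite measure $J_n$. It is carried by long pairs of $E_n$, its function \eqref{eq:a} satisfies $a_n\ge a\ge0$, and $J_n\to J$ vaguely.

Define a chain on $E_n$ by giving each long jump $x\to y$ the rate $J_n(\{(x,y)\})$, and by setting
\[
q(x,x+\tfrac1n)=na_n(x),\qquad q(x+\tfrac1n,x)=na_n(x)+J_n([0,x]\times(x,1]).
\]
The downward rates are positive. The total rates across each gap balance, so counting measure is invariant and the chain is irreducible. For every $x<1$ in $E_n$,
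\[
\sum_{x'\le x}\sum_{v}q(x',v)(v-x')=\sum_{x'\le x<v}q(x',v)(v-x)=1 .
\]
Hence the drift vanishes at interior points, and the chain is a regular skip-free process in natural scale. The mean numbers of jumps in a $0$--$1$ round trip are a constant multiple of the rates $q$. The last display and Lemma~\ref{LMbasic}(1), applied to $\nu_{x,x+1/n}$, show that this constant is $1$. So the chain has jump measure $J_n$. Apply Propositions~\ref{PROsystem} and \ref{PROstab}.
\end{proof}

Theorem~\ref{THMkernel} follows from Propositions~\ref{PROexist} and \ref{PROmin}. Moreover, every scale system for $J$ on any set $E$ has $W=W_J$ on $E\times E$.

\section{Proof of Theorem~\ref{THMmain}}

\subsection{Admissibility and uniqueness}\label{SEC51}

Let $X$ be a regular skip-free process in natural scale, with parameters $(J,m)$. By (R1) and right continuity, $m$ has support $E$. By the preceding sections, $J\in\sJ$ and $W=W_J$ on $E\times E$.

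To check (M1), let $b\in E\setminus\{0\}$. If $b$ is not a left limit point of $E$, then $W_J(b-,b)=0$ by Proposition~\ref{PROmin}. If it is one, then \eqref{eq:cycle} and Lemma~\ref{LMscale}(1) give
\[
W(z,b)\,m(\{b\})\le\bE_bT_z\longrightarrow0\qquad(z\uparrow b).
\]

Suppose that (M2) fails at $x$. Then $x$ is not isolated in $E$, so it is a right limit point, and $W(x,x+)>0$ by Lemma~\ref{LMlevel}(2). By \eqref{eq:cycle}, the exit time of $[x,y)$ from $x$ has mean at most $m([x,y))$, which tends to $0$ as $y\downarrow x$. If $x=0$, this contradicts right continuity of paths, because $\bE_0X_{\tau_y}=W(0,y)\ge W(0,0+)$. If $x>0$, let $z$ be the predecessor of $x$ in $E$. Then $\bP_x(T_z<\tau_y)\ge W(x,x+)$ by \eqref{eq:exit}, again a contradiction. Thus $(J,m)$ is admissible.

For any admissible pair, $W_J(\cdot,b)$ is continuous except possibly at $b$. By (M1) and dominated convergence, $K$ maps bounded measurable functions to continuous functions on $[0,1]$. Since $0\le W_J(x,b)\le1_{\{x<b\}}$, we have $\|K^n\|\le m(E)^n/n!$. Consequently, for $\alpha>0$ and $f\in C(E)$, the equations
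\begin{equation}\label{eq:res}
F=c+K(\alpha F-f),\qquad m(\alpha F-f)=0
\end{equation}
have exactly one solution $(F,c)$ with $F$ bounded and measurable on $E$, and this $F$ is continuous. Indeed, the first equation gives $F=(I-\alpha K)^{-1}(c-Kf)$. Since $(I-\alpha K)^{-1}1\ge1$, the second one determines $c$.

Let $R_\alpha$ be the resolvent of $X$. Dynkin's formula at time $T_0$, together with \eqref{eq:green}, shows that $F=R_\alpha f$ satisfies the first equation in \eqref{eq:res}. Dynkin's formula at time $C$ under $\bP_0$ gives the second. So $(J,m)$ determines $X$.

\subsection{Construction of the process}\label{SEC52}

Let $(J,m)$ be admissible. Take a scale system $(W,\nu)$ for $J$ on $[0,1]$, so that $W=W_J$. By (S3), its restriction to $E$ is a scale system on $E$. By (M2) and Lemma~\ref{LMlevel}(2), each $x\in E$ satisfies at least one of the following:
\begin{equation}\label{eq:alt}
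\begin{gathered}
m(\{x\})>0;\qquad x\text{ is a left limit point of }E;\\
x\text{ is a right limit point of }E\text{ and }W(x,x+)=0.
\end{gathered}
\end{equation}

Let $F=c+K\varphi$ with $\varphi\in C(E)$ and $m(\varphi)=0$. By (S2) and Fubini's theorem, for $z<y$ in $[0,1]$,
\begin{equation}\label{eq:dyn1}
\int\big(F(v)-F(z)\big)\nu_{z,y}(\dd v)=\int_{[0,y)}\Big(1-\frac{W(z,b)}{W(z,y)}\Big)\varphi(b)\,m(\dd b).
\end{equation}
Letting $y\downarrow z$ and using Lemma~\ref{LMlevel}(1) proves \eqref{eq:level}, with $\varphi$ in place of $\sA F$. Subtracting two instances of \eqref{eq:dyn1} gives, for $z<x<y$,
\begin{multline}\label{eq:dyn2}
\int\big(F(v)-F(x)\big)(\nu_{x,y}-\nu_{z,y})(\dd v)+\frac{F(z)-F(x)}{W(z,y)}\\
=\int_{(z,y)}\Big(\frac{W(z,b)}{W(z,y)}-\frac{W(x,b)}{W(x,y)}\Big)\varphi(b)\,m(\dd b).
\end{multline}

\emph{Step 1: the maximum principle.} Suppose that $F|_E$ attains its maximum at $x$ and that $\varphi(x)>0$. If $0<x<1$, choose $z<x<y$ in $E$ with $\varphi>0$ on $E\cap(z,y)$. The left side of \eqref{eq:dyn2} is nonpositive by (S4). The weight on the right is nonnegative by Lemma~\ref{LMbasic}(4). It is positive on $(z,x]$, and also just to the right of $x$ if $W(x,x+)=0$. By \eqref{eq:alt}, the right side is therefore positive, a contradiction. If $x=0$, the same argument applies to \eqref{eq:dyn1} with $z=0$. If $x=1$, use
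\[
F(z)-F(1)=\int_{(z,1]}W(z,b)\varphi(b)\,m(\dd b).
\]

Hence \eqref{eq:gen} defines a single-valued operator $\sA$ on $C(E)$ that satisfies the maximum principle, and $\sA1=0$. By \eqref{eq:res}, $\alpha-\sA$ is onto. So $R_\alpha=(\alpha-\sA)^{-1}$ is a positive operator with $\alpha R_\alpha1=1$.

\emph{Step 2: the domain is dense.} Fix $x\in E$, and let $\mu$ be a weak limit point of the probabilities $\alpha R_\alpha(x,\cdot)$ as $\alpha\to\infty$. Then $\mu(F)=F(x)$ for every $F$ in the domain. Hence there is a constant $c$ with
\[
\int W(v,b)\,\mu(\dd v)-W(x,b)=c
\]
for all $b$ in a set $B$ of full $m$-measure.

By \eqref{eq:alt} at $0$, there are points $b\in B$ with $W(0,b)$ arbitrarily small. So $c=0$. By \eqref{eq:alt} at $x$, there are $b_k\in B$ with $b_k\to x$ and $W(x,b_k)\to0$. Since $W(v,b)\ge(b-v)^+$, we get $\mu([0,x))=0$. Finally,
\begin{equation}\label{eq:top}
0\le1-v-W(v,b)\le1-b
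\end{equation}
by Lemma~\ref{LMbasic}(3). Letting $b\to1$ in $B$ shows that $\mu$ has mean $x$. Therefore $\mu=\delta_x$.

Thus $\alpha R_\alpha f\to f$ pointwise and boundedly, hence weakly in $C(E)$, and the domain is dense. By the Hille--Yosida theorem, $\sA$ generates a conservative Feller process $X$ on $E$. The measure $m$ is invariant, because $m(\sA F)=0$ on the domain.

\emph{Step 3: $X$ is regular, skip-free and in natural scale.} By a monotone class argument,
\[
M^\varphi_t=K\varphi(X_t)-\int_0^t\varphi(X_s)\,\dd s
\]
is a martingale for every bounded Borel $\varphi$ with $m(\varphi)=0$.

We claim that $M^\varphi_{t\wedge T_0}$ is a martingale even if $m(\varphi)\ne0$. If $m(\{0\})>0$, subtract a multiple of $1_{\{0\}}$ from $\varphi$; this does not change $K\varphi$. Otherwise, subtract a multiple of $1_{[0,\varepsilon]}$. This changes $K\varphi$ by at most $|m(\varphi)|W(0,\varepsilon)$, which tends to $0$ by \eqref{eq:alt}. So $M^\varphi$ is a martingale up to the entrance time of $[0,\delta]$, for each $\delta>0$. These times increase to $T_0$ as $\delta\downarrow0$, and quasi-left-continuity proves the claim.

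Taking $\varphi=1$ gives $\bE_xT_0\le m(E)$. Optional stopping then gives \eqref{eq:green} for $X$, with the present $W$ and $m$.

Next take $\varphi=1_{(0,z]}$, where $0<z<1$. Then $K\varphi$ vanishes on $[z,1]$, and $K\varphi(v)>0$ whenever $m((v,z])>0$. By optional stopping, a process started above $z$ enters $[0,z]$ at a point $v$ with $m((v,z])=0$. Now a jump from $x$ down to $v$ over a point of $E$ would have $m((v,z])>0$ for some rational $z<x$. The Markov property at rational times excludes such jumps. So $X$ is skip-free.

Now take $\varphi=1_{[1-\varepsilon,1]}/m([1-\varepsilon,1])$. By \eqref{eq:top}, $K\varphi(v)\to1-v$ uniformly as $\varepsilon\downarrow0$. Hence $X$ is a martingale up to $T_0\wedge\tau_{1-\delta}$ for every $\delta>0$, and so up to $T_0\wedge T_1$. This gives $\bP_x(T_1<T_0)=x$, as well as (R2) and (R3). The state $0$ is not absorbing, since otherwise the invariant measure $m$ would be concentrated there. So $1$ can be reached from every state, and every state is visited on the way from $1$ to $0$. This is (R1).

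\emph{Step 4: the parameters of $X$ are $(J,m)$.} Denote them by $(J',m')$, and let $(W',\nu')$ be the scale system of Proposition~\ref{PROsystem}. From every starting point, the time averages of $X$ converge to $m'/m'(E)$. So the invariant measure $m$ is a multiple of $m'$. The two versions of \eqref{eq:green} give
\[
\big(W(0,b)-W(x,b)\big)m(\dd b)=\big(W'(0,b)-W'(x,b)\big)m'(\dd b),\qquad x\in E.
\]
Take $x=1$ and let $b\to1$. By \eqref{eq:top}, we get $m=m'$. It follows that $W(x,b)=W'(x,b)$ for $m$-almost every $b$.

This equality extends to every $b\in E$. At atoms there is nothing to prove, and at left limit points we use (S1). At any other point $b$, we have $W(b,b+)=W'(b,b+)=0$, since both pairs are admissible. Then $W(x,\cdot)$ and $W'(x,\cdot)$ are right continuous at $b$ by Lemma~\ref{LMbasic}(3).

For $z<y$ in $E$, the measures $\nu_{z,y}$ and $\nu'_{z,y}$ thus have the same mass, and both satisfy \eqref{eq:dyn1}. By Step~2 they are equal. For a Borel set $B\subset(y,1]$, (S3) gives
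\[
J([0,z]\times B)\le\nu_{z,y}(B)\le J'([0,y)\times B).
\]
Take the supremum over $z\in E\cap[0,y)$, and then exchange $J$ and $J'$. We obtain $J([0,y)\times B)=J'([0,y)\times B)$ for all $y\in E$ and $B\subset(y,1]$. Both measures are carried by the long pairs of $E$, so $J=J'$.

Together with \S\ref{SEC51}, this proves Theorem~\ref{THMmain}.\qed

\section{Time change and approximation}

\subsection{Proof of Theorem~\ref{THMtime}}

Write $W=W_J$. We approximate $m$ by measures $m_n=\psi_n\ell$ with bounded densities. To define $m_n$, keep the atom of $m$ at $0$, discard the mass in $(0,1/n)$, and spread the mass at each $b\ge1/n$ uniformly over $[(1-1/n)b,b]$.

Let $\varphi\in C([0,1])$ be nonnegative. By (S1),
\[
\int W(x,b)\varphi(b)\,m_n(\dd b)\longrightarrow K\varphi(x),\qquad 0\le x\le1 .
\]
These functions are monotone in $x$ and the limit is continuous, so the convergence is uniform. Put $c_n=m_n(\varphi)/\ell([0,1])$ and
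\[
G_n=\int W(\cdot,b)\big(\varphi(b)\psi_n(b)-c_n\big)\,\ell(\dd b).
\]
Then $G_n$ converges uniformly. By Step~3 of \S\ref{SEC52}, applied to $Y$,
\[
M^n_t=G_n(Y_t)-\int_0^t(\varphi\psi_n-c_n)(Y_s)\,\dd s
\]
is a martingale. In particular, $\bE_x\int_0^t(\varphi\psi_n)(Y_s)\dd s\le C_0(1+t)$, with $C_0$ independent of $n$ and $x$.

Let $\varepsilon=\|G_n-G_k\|$. It\^o's formula for the square of $(G_n-G_k)(Y)$ gives
\[
\bE_x[M^n-M^k]_t\le\varepsilon^2+C_1\varepsilon(1+t).
\]
By Doob's inequality, $M^n$ converges in $L^2$, uniformly on bounded time intervals and uniformly in $x$. For $\varphi=1$, this shows that $\int_0^t\psi_n(Y_s)\dd s$ converges in the same sense to a positive continuous additive functional $A_t$. Passing to the limit for general $\varphi$, and using linearity, we find that
\begin{equation}\label{eq:mart}
K\varphi(Y_t)-\int_0^t\varphi(Y_s)\,\dd A_s\quad\text{is a martingale whenever }m(\varphi)=0.
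\end{equation}

Taking $\varphi\ge0$ with zero set $E$ shows that $A$ is carried by $E$. So $Y_\gamma$ takes its values in $E$. Optional stopping of the limiting martingale for $\varphi=1$ shows that $A$ has mean increment $m(E)>0$ over a round trip. So $A_\infty=\infty$.

Now stop \eqref{eq:mart} at $\gamma_t$; the stopped martingale is bounded. Hence $Y_\gamma$ solves the martingale problem for the generator \eqref{eq:gen}. For $x\in E$, we also have $\bE_xF(Y_{\gamma_0})=F(x)$ on the dense domain of $\sA$, so $Y_{\gamma_0}=x$. The martingale problem for a Feller generator has a unique solution \cite[Theorem~4.4.1]{EK86}. Thus $Y_\gamma$ has the law of $X$.\qed

\subsection{Proof of Theorem~\ref{THMconv}}

The supports $E_n$ of $m_n$ converge to $[0,1]$, so Proposition~\ref{PROstab} applies. By Lemma~\ref{LMbasic}(3) and Lemma~\ref{LMlevel}(2), the countably many discontinuities of $W_J(z,\cdot)$ are Doob levels. By hypothesis, $m$ does not charge them.

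Let $z_n\in E_n$ tend to $z$, where $z=0$ or $m(\{z\})=0$. For $m$-almost every $b$, we have $W_{J_n}(z_n,b_n)\to W_J(z,b)$ whenever $b_n\in E_n$ tends to $b$. In the case $z=b=0$, this follows from monotonicity and $W_J(0,0+)=0$. Therefore $K_n\varphi(z_n)\to K\varphi(z)$ for continuous $\varphi\ge0$, where $K_n$ is the operator associated with $(J_n,m_n)$. Since $K_n\varphi$ is monotone, $K_n\varphi(1)=0$ and $K\varphi$ is continuous,
\[
\sup_{E_n}|K_n\varphi-K\varphi|\to0 .
\]
By linearity, this holds for all $\varphi\in C([0,1])$.

If $m(\varphi)=0$, put $\varphi_n=\varphi-m_n(\varphi)/m_n(E_n)$. Then $F_n=c+K_n\varphi_n$ lies in the domain of the generator $\sA_n$ of $X^n$. Moreover, $F_n\to c+K\varphi$ and $\sA_nF_n\to\varphi$, uniformly on $E_n$. This convergence of generators implies convergence of the semigroups and of the processes; see \cite[Theorems~1.6.1 and 4.2.11]{EK86}.\qed

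\section{Arbitrary intervals and examples}

\subsection{Local structure on an interval}

In this subsection the process may be killed, and $\tau_y$ denotes the first time at which it is in $[y,\infty)$ or dead.

\begin{corollary}\label{CORloc}
Let $X$ be a Hunt process without negative jumps on an open interval $I$. Suppose that $0<\bP_x(T_z<\tau_y)<1$ for all $z<x<y$ in $I$. For every $[l,r]\subset I$, there are an increasing homeomorphism $s:[l,r]\to[0,c]$, with $c<1$, and an admissible pair $(J,m)$ with the following property. The image under $s$ of $X$ killed on leaving $(l,r)$ is the process with parameters $(J,m)$ killed on leaving $(0,c)$.
\end{corollary}

\begin{proof}
Choose $r'\in I$ with $r'>r$, and an extra point $\partial>r'$. From $r'$, the process reaches $l$ within a fixed time with positive probability, passing through all intermediate states. So the exit times of $(l,r')$ have bounded means.

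By piecing out \cite{INW66}, define a process $\hat X$ on $[l,r')\cup\{\partial\}$ as follows. It follows $X$ until $T_l\wedge\tau_{r'}$, and at $\tau_{r'}$ it is placed at $\partial$. At $l$ it waits for a unit exponential time and then jumps to $\partial$. At $\partial$ it waits for a unit exponential time and then jumps to $r$.

Time-change $\hat X$ by its occupation time of the compact set $E=[l,r]\cup\{\partial\}$. By the argument of Lemma~\ref{LMscale}(1), this clock increases immediately from every point of $E$. The result is therefore a normal strong Markov process on $E$ with c\`adl\`ag paths. It is quasi-left-continuous. Indeed, the only predictable jumps of $\hat X$ have left limit $r'\notin E$. So at the limit of an increasing sequence of stopping times at which $\hat X\in E$, the process $\hat X$ takes the limiting value, which lies in $E$, and the clock increases immediately afterwards.

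The time-changed process is skip-free. It satisfies (R1) and (R2) by hypothesis, and (R3) because $\partial$ is isolated. It agrees with $X$ until the exit from $(l,r)$. Apply Lemma~\ref{LMscale} and Theorem~\ref{THMmain}.
\end{proof}

\subsection{Jumps from the boundary only}

For $J=0$, we have $W_J(x,b)=(b-x)^+$, and every finite measure $m$ with $0,1\in\operatorname{supp}m$ is admissible. The processes are the quasidiffusions reflected at both ends.

Now let $J=\delta_0\otimes p_4$, where $p_4$ is a measure on $(0,1]$ and $p_2:=1-\int v\,p_4(\dd v)\ge0$. Then
\[
a(w)=p_2+\int(v\wedge w)\,p_4(\dd v).
\]
Take $m(\dd w)=2a(w)\dd w+p_3\delta_0$. Differentiating \eqref{eq:level} in $w$ gives $\sA F=\frac12F''$, and at $w=0$ it is \eqref{eq:feller}. So the process is Feller's Brownian motion, reflected at $1$. Condition (M2) becomes the familiar requirement that $p_4$ be infinite when $p_2=p_3=0$.

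Next, let $E=\{0\}\cup\{\hat c_n:n\ge0\}$, where $1=\hat c_0>\hat c_1>\cdots$ and $\hat c_n\to0$. Let $p_4$ be carried by $E$, with $p_2>0$ or $p_4$ infinite. For $m=2a\mu$, where $\mu$ is a finite measure charging each $\hat c_n$ but not $0$, we obtain the honest birth-death process with speed measure $\mu$, reflection coefficient $\beta=2p_2$ and jump measure $p_4$. In this case Theorem~\ref{THMtime} gives the representation by time change found in \cite{L25}.

\subsection{A process without diffusion}

Let $E=[0,c]\cup\{1\}$ with $0<c<1$. Let $J=j\otimes\delta_1$, where $j$ is the measure on $[0,c]$ with $j([0,w])=1/(1-w)$. Then $a=0$ on $[0,c]$, and \eqref{eq:V} gives $W_J(x,b)=1-x$ for $x<b\le c$. Conditions (M1) and (M2) say that $m$ has an atom at $0$ and none in $(0,c]$, so neither condition can be omitted. On $(0,c]$ the process moves monotonically downwards until it jumps to $1$. If $m$ is singular there, the descent is a singular function of time, and the process is still covered by Theorem~\ref{THMmain}.

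\end{document}
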